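# The gain from entanglement in networked quantum sensing with non-commuting generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much entanglement between $K$ quantum sensors can reduce the error in estimating linear functions of their parameters. For commuting generators the largest gain is known to be $K$. We treat arbitrary generators and arbitrary sets of functions, and compare with the precision that unentangled sensors actually attain using local measurements and the same resources. If each sensor has an ancilla whose dimension equals its number of parameters, the largest gain is still exactly $K$, for $K\ge2$. Without ancillas the gain can exceed $K$. For atomic ensembles sensing three-dimensional fields it is at most $K+4$, and this value is attained for every even $K$. For ancilla-free sensors of any finite dimension, with any number of parameters, it is less than $2K+5$. This improves to $K+4$ for two-parameter sensors and for parity-odd generators. The ancilla-free bounds follow from two monogamy inequalities.

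## I. Introduction

Distributing entanglement over a network of sensors is expensive, so it is worth knowing how much it can achieve. Proctor, Knott and Dunningham [1,2] studied this question for $K$ sensors that each undergo their own parameter-dependent unitary. They proved that entanglement between sensors does not help to estimate the local parameters when the generators commute. For non-commuting generators they reached the same conclusion by giving each sensor an ancillary copy of itself, which may double the resources. For a linear function of parameters with commuting generators, they found that entanglement can divide the variance by $K$. They left open the estimation of functions of multi-dimensional fields, where both effects are present.

The commuting case is now well understood [3–5]. For non-commuting generators, Abbasgholinejad *et al.* [6] found the optimal precision for one function, and Conlon *et al.* [7] expressed the optimum for several functions as a semidefinite program. These results optimize the entangled strategy for a given problem. They do not bound its advantage over local strategies. Such an advantage has been demonstrated for the gradient of a vector field [8], and Apellaniz, Gessner and Tóth [9] showed that a two-ensemble singlet maximizes the summed quantum Fisher information for the three components of a gradient.

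The obstacle to a general bound is that a local strategy usually cannot attain its quantum Cramér-Rao bound. The Cauchy–Schwarz inequality bounds the quantum Fisher information matrix of a network by $K$ times its block-diagonal part (see also [4]). However, a local measurement may recover only half of a block, and a qubit without an ancilla only a third [10,11]. Multiplying these factors gives $2K$ for general sensors with ancillas, and $3K$ for single qubits without them.

In this paper we show that these factors do not multiply. The table summarizes our results. Here $p_k$ is the number of parameters at sensor $k$, and the last three entries of the final column are for even $K$.

| Sensors | Ancilla dimension | Upper bound on the gain | Gain in an example |
|---|---|---|---|
| Arbitrary, $K\ge2$ | $p_k$ | $K$ | $K$ |
| Spin-½ ensembles in a vector field | no ancilla | $K+4$ | $K+4$ |
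| $p_k\le2$, or parity-odd generators | no ancilla | $<K+4$ | $K+2$ |
| Arbitrary | no ancilla | $<2K+5$ | $K+4$ |

Each upper bound is a matrix inequality, so one local strategy achieves it for all functions and weightings at once. Sections II and III set up the problem. Sections IV and V treat general sensors, and Section VI treats atomic sensing.

## II. Multi-parameter estimation

### A. Fisher information and linear functions

We use local estimation theory at a fixed operating point, and all Hilbert spaces are finite dimensional. Let $F$ be the Fisher information matrix of one run of an experiment. For functions $\theta_n=m_n\cdot\phi$ with weights $w_n>0$, the least weighted variance of a locally unbiased estimator is

$$E(F)=\sum_n w_n\sup_y\,\big(2\,m_n\cdot y-y^TFy\big).\tag{1}$$

This equals $\sum_n w_n m_n^TF^{-1}m_n$ for invertible $F$, and it also covers singular $F$ and nuisance parameters. If $F\le\gamma F'$, then $E(F')\le\gamma E(F)$ for every choice of functions and weights.

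The generators of a unitary $U(\phi)$ are $G_\alpha=\mathrm iU^\dagger\partial_\alpha U$. Every measurement on a pure probe satisfies $F\le\mathcal F$, where

$$\mathcal F_{\alpha\beta}=4\,\mathrm{Re}\,\big(\langle G_\alpha G_\beta\rangle-\langle G_\alpha\rangle\langle G_\beta\rangle\big)$$

is the quantum Fisher information matrix (QFIM).

### B. Measurements on pure states

We need three facts from the pure-state theory of Holevo and Matsumoto [12,13]. Appendix A proves them in the form used here.

First, for a probe $\psi$ and any orthonormal basis $\{e_n\}$ of $\psi^\perp$, some projective measurement has

$$F_{\alpha\beta}=4\sum_n\mathrm{Re}\langle e_n|G_\alpha\psi\rangle\,\mathrm{Re}\langle e_n|G_\beta\psi\rangle .\tag{2}$$

We call this a *basis measurement*.

For a finite list of vectors $v=(v^a)$, write $\|v\|^2=\sum_a\|v^a\|^2$ and let $Q(v)_{ab}=\langle v^a|v^b\rangle$. Define

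$$\tau(v)=\Big\|\sum_a v^a(v^a)^T\Big\|_1,\qquad \ell(v)=\tfrac12\big(\|v\|^2+\tau(v)\big),\tag{3}$$

where $\|\cdot\|_1$ is the trace norm. Both quantities depend only on $Q(v)$, and $0\le\tau(v)\le\|v\|^2$. The second fact is that, if every $v^a$ lies in $\psi^\perp$,

$$\max_{\{e_n\}}\sum_{n,a}\big(\mathrm{Re}\langle e_n|v^a\rangle\big)^2=\ell(v).\tag{4}$$

The third is that, for any other list $u$,

$$\Big(\mathrm{Re}\sum_a\langle u^a|v^a\rangle\Big)^2\le\ell(v)\,\big(\|u\|^2+\|\mathrm{Im}\,Q(u)\|_1\big).\tag{5}$$

## III. The network model

### A. Global and local strategies

We follow Ref. [1]. Sensor $k$ evolves under $U_k(\phi_{[k]})$, where $\phi_{[k]}$ has $p_k$ components with generators $G_{k\alpha}$. The resources are expectation values of single-sensor operators, such as atom numbers.

A *global strategy* may use any state of the sensors and of arbitrary ancillas, and any measurement. Purifying the probe loses no information, so we take it to be a pure state $\Psi$, with QFIM $\mathcal F$ and single-sensor marginals $\rho_k$.

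A *local strategy* uses a probe that is separable between sensors, and measures it with local operations and classical communication. Each sensor may hold a local ancilla of stated dimension $r$, where $r=1$ means no ancilla.

We say that the *gain is at most* $\gamma$ if, for every global strategy, some local strategy uses the same resources in the sensors and satisfies $F_{\rm glob}\le\gamma F_{\rm loc}$. By Eq. (1), entanglement then reduces no weighted variance by more than a factor of $\gamma$.

Our upper bounds use only simple local strategies. Each sensor independently draws a pure probe from a finite ensemble, records its choice, and makes a basis measurement. Let $\mathcal L_k$ be the set of Fisher matrices obtained at sensor $k$ from ensembles whose average sensor state is $\rho_k$. These strategies reproduce all the resources of $\Psi$, and give $F_{\rm loc}=\bigoplus_kF_k$ with $F_k\in\mathcal L_k$.

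The pairs (sensor state, Fisher matrix) of individual probes and basis measurements form a compact set. Since $\mathcal L_k$ is a slice of its convex hull, $\mathcal L_k$ is compact and convex.

### B. Reduction to a scalar inequality

Write a real positive semi-definite matrix as $P=\sum_ay^a(y^a)^T$, with blocks $y_k^a\in\mathbb R^{p_k}$. It defines a list of centred observables at each sensor,

$$X_k^a=\sum_\alpha y^a_{k\alpha}\big(G_{k\alpha}-\langle G_{k\alpha}\rangle\big).$$

Expectations are taken in $\Psi$. Put

$$V_k=\sum_a\langle(X_k^a)^2\rangle,\qquad \Lambda=\sum_a\Big\langle\Big(\sum_kX_k^a\Big)^2\Big\rangle,\qquad L_k=\frac14\max_{F_k\in\mathcal L_k}\sum_a(y_k^a)^TF_k\,y_k^a .$$

Then $\mathrm{Tr}\,P\mathcal F=4\Lambda$, and the maximum of $\mathrm{Tr}\,P\bigoplus_kF_k$ is $4\sum_kL_k$. Apply the minimax theorem to $\mathrm{Tr}\,P(\gamma\bigoplus_kF_k-\mathcal F)$, with $P$ of unit trace. It shows that $\mathcal F\le\gamma\bigoplus_kF_k$ for some $F_k\in\mathcal L_k$, provided that

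$$\Lambda\le\gamma\sum_kL_k\quad\text{for all lists.}\tag{6}$$

To bound $L_k$ from below, take a decomposition $\rho_k=\sum_\sigma\pi_\sigma\sigma$ into states of rank at most $r$. Purify each $\sigma$ to $\psi_\sigma$ using the ancilla, and set

$$\mu^a_\sigma=\mathrm{Tr}\,\sigma X_k^a,\qquad v^a_\sigma=(X_k^a-\mu_\sigma^a)\psi_\sigma .$$

Equations (2) and (4) give

$$L_k\ge\sum_\sigma\pi_\sigma\,\ell(v_\sigma).\tag{7}$$

## IV. General sensors with local ancillas

We first show that measurement incompatibility adds nothing to the largest gain.

**Result 1.** *Let $K\ge2$, and give sensor $k$ an ancilla of dimension $p_k$. For arbitrary generators, the gain is at most $K$.*

### A. Derivation

The means and second moments of $p_k$ generators comprise $p_k^2+p_k$ real numbers. By Appendix B, $\rho_k$ is a mixture of states of rank at most $p_k$ that all share these numbers. For each such state $Q(v_\sigma)=Q(w_k)$, where $w_k^a=X_k^a\Psi$. Hence

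$$L_k\ge\tfrac12(V_k+\tau_k),\qquad \tau_k=\tau(w_k).$$

Fix $j\ne k$. Let $A$ and $B$ be the matrices with columns $w_j^a$ and $w_k^a$, and let $T_j=AA^T$ and $T_k=BB^T$. The matrix $C=A^\dagger B$ is real, because observables of different sensors commute. Therefore $T_j\overline{T_k}=ACB^\dagger$, which has the same non-zero eigenvalues as $C^TC$.

By the inequalities of Weyl and Horn [14], the moduli of the eigenvalues of a product are log-majorized by the products of the ordered singular values $s_n$. It follows that

$$\mathrm{Tr}\,C\le\sum_n\big|\lambda_n(T_j\overline{T_k})\big|^{1/2}\le\sum_n\big(s_n(T_j)\,s_n(T_k)\big)^{1/2}\le\tfrac12(\tau_j+\tau_k).$$

The left side is the $(j,k)$ cross term of $\Lambda$. Since $\tau_k\le V_k$ and $K\ge2$,

$$\Lambda\le\sum_k\big[V_k+(K-1)\tau_k\big]\le\frac K2\sum_k(V_k+\tau_k)\le K\sum_kL_k .$$

This is Eq. (6) with $\gamma=K$.

### B. Discussion

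The bound is sharp, because a GHZ state gains a factor of $K$ for the sum of $K$ qubit phases [1,3].

The same decomposition shrinks the ancillas needed in the theorem of Refs. [1,2] on local parameters. Two pure probes with the same generator means and second moments are related, to first order in the parameters, by an isometry. Each $\psi_\sigma$ can therefore attain the diagonal block $F_{[kk]}$ of any global strategy, and $[F^{-1}]_{[kk]}\ge F_{[kk]}^{-1}$ [1]. So a $p_k$-dimensional ancilla can replace the copy of the sensor. For a three-dimensional field one qutrit suffices, however many atoms the sensor contains.

## V. General sensors with small or no ancillas

We now allow ancillas of any dimension $r\ge1$.

**Result 2.** *For arbitrary generators, the gain is less than*

$$(1+\eta)K+4+\eta,\qquad \eta=\frac{2}{3r-1}.\tag{8}$$

*We may take $\eta=0$ in either of the following cases:*

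*(a) $r\ge\lfloor\sqrt{p_k+1}\rfloor$ for every $k$.*

*(b) Each sensor has a unitary $\Pi_k$ with $\Pi_k^2=1$ that anticommutes with its generators and commutes with its resource operators.*

For $r=1$, Eq. (8) gives $2K+5$. Case (a) with $r=1$ covers all two-parameter sensors. Case (b) needs no ancilla for any number of parameters. An example is a set of weak drives that couple a ground manifold to an excited manifold.

### A. Choosing the local probes

For a decomposition of $\rho_k$ as in Eq. (7), define $\delta_k=\sum_\sigma\pi_\sigma|\mu_\sigma|^2$. Since $\|v\|^2\le2\ell(v)$,

$$V_k=\sum_\sigma\pi_\sigma\|v_\sigma\|^2+\delta_k\le2L_k+\delta_k .$$

Appendix B constructs a decomposition with $\delta_k\le V_k/(3r)$ for all lists, which gives $\delta_k\le2L_k/(3r-1)$. In case (a) it constructs one with $\delta_k=0$.

In case (b), put $\Pi=\bigotimes_k\Pi_k$ and replace $\Psi$ by $(\Psi\otimes|0\rangle+\Pi\Psi\otimes|1\rangle)/\sqrt2$. This preserves the resources and the second moments of the generators, and it sets their means to zero. Thus $\mathcal F$ can only increase. The new $\rho_k$ commutes with $\Pi_k$, and an eigenbasis of definite parity gives $\delta_k=0$.

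In every case we therefore have

$$\delta_k\le\eta L_k,\qquad V_k\le(2+\eta)L_k .\tag{9}$$

### B. A monogamy inequality

Fix a sensor $j$, and let $Y^a=\sum_{k\ne j}X_k^a$ and $h=\sum_a\langle X_j^aY^a\rangle$. We will show that, for $h\ge0$,

$$h^2\le(L_j+\delta_j)\Big(\sum_a\langle(Y^a)^2\rangle+\sum_{k\ne j}V_k\Big).\tag{10}$$

The idea is that the $Y^a$ nearly commute, because their commutators contain only single-sensor terms. After transposition onto sensor $j$, they can therefore serve as estimators there.

Take the Schmidt decomposition $\Psi=\sum_n\sqrt{\lambda_n}\,|n\rangle|n'\rangle$ between sensor $j$ and everything else, with $\lambda_n>0$. Complete $\{|n'\rangle\}$ to a basis of the second factor, and let $B^T$ denote the transpose of an operator $B$ in this basis.

Embed the two factors in one space by identifying $|n'\rangle$ with $|n\rangle$ and keeping the remaining parts orthogonal. Extend operators by zero. Write $\rho=\rho_j$, let $\rho^{\mathrm it}$ act as the identity off the support of $\rho$, and put

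$$B_t=\rho^{\mathrm it}B^T\rho^{-\mathrm it}.$$

The map $B\mapsto B_t$ preserves Hermiticity, squares and commutativity, and $\mathrm{Tr}\,\rho B_t=\langle B\rangle$. For Hermitian $X$ on sensor $j$ and Hermitian $B$ on the rest,

$$\langle X\otimes B\rangle=\sum_{m,n}\sqrt{\lambda_m\lambda_n}\,X_{nm}B^T_{mn},$$

$$\mathrm{Re}\,\mathrm{Tr}\,\rho B_tX=\sum_{m,n}\frac{\lambda_m+\lambda_n}{2}\Big(\frac{\lambda_m}{\lambda_n}\Big)^{\mathrm it}X_{nm}B^T_{mn}.$$

Because $\int\mathrm{sech}(\pi t)\,e^{\mathrm i\omega t}\,dt=\mathrm{sech}(\omega/2)$, the first expression is the average of the second over the probability density $\mathrm{sech}(\pi t)$. Hence there is a $t$ for which

$$h\le\sum_a\mathrm{Re}\,\mathrm{Tr}\,\rho\,Y_t^aX_j^a=\sum_\sigma\pi_\sigma\,\mathrm{Re}\sum_a\langle Y_t^a\psi_\sigma|X_j^a\psi_\sigma\rangle .\tag{11}$$

Consider one term, and drop the label $\sigma$ on vectors. Write $X_j^a\psi=v^a+\mu^a\psi$ and $Y_t^a\psi=u^a+\beta^a\psi$, where $u^a\perp\psi$ and $\beta^a$ is real. Equation (5) and the Cauchy–Schwarz inequality bound this term by

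$$\big(\ell(v)+|\mu|^2\big)^{1/2}\,\big(\|u\|^2+|\beta|^2+\|\mathrm{Im}\,Q(u)\|_1\big)^{1/2}.$$

Here $\|u\|^2+|\beta|^2=\sum_a\mathrm{Tr}\,\sigma(Y_t^a)^2$. Products of commuting observables have real expectation values, so

$$\mathrm{Im}\,Q(u)_{ab}=\sum_{k\ne j}\mathrm{Im}\,\mathrm{Tr}\,\sigma X^a_{k,t}X^b_{k,t}.$$

For each $k$ the matrix $R_{ab}=\mathrm{Tr}\,\sigma X^a_{k,t}X^b_{k,t}$ is positive semi-definite. Therefore $\|\mathrm{Im}R\|_1=\frac12\|R-\overline R\|_1\le\mathrm{Tr}R$, and the average of $\mathrm{Tr}R$ over $\sigma$ is $V_k$. Applying Cauchy–Schwarz to the sum over $\sigma$ in Eq. (11), and using Eq. (7), gives Eq. (10).

### C. Summing over the network

If $L_k=0$ then $V_k=0$ by Eq. (9), and sensor $k$ can be omitted. For the remaining sensors, let $x$ be the largest eigenvalue of the real symmetric matrix

$$c_{jk}=\frac{\sum_a\langle X_j^aX_k^a\rangle}{\sqrt{L_jL_k}} .$$

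Then $\Lambda\le x\sum_kL_k$, so it suffices to bound $x$.

Let $(z_k)$ be a real eigenvector for $x$, and multiply the $k$th list by $z_k/\sqrt{L_k}$. The new lists have $L_k=z_k^2$ and satisfy

$$\sum_{k,a}\langle X_j^aX_k^a\rangle=xL_j\quad\text{for every }j,\qquad \Lambda=x\sum_kL_k .$$

Choose $j$ with the largest $L_j$, and write $\kappa=1+\eta$ and $\nu=2+\eta$. We may assume $x\ge\nu$. Then

$$h=xL_j-V_j\ge(x-\nu)L_j,\qquad \sum_a\langle(Y^a)^2\rangle=\Lambda-2xL_j+V_j .$$

Equations (9) and (10) now give $(x-\nu)^2\le\kappa[(K-2)x+K\nu]$, that is,

$$x^2-(\kappa K+2)x+\nu^2-\kappa K\nu\le0 .$$

At $x=\kappa K+2+\nu$ the left side equals $2\nu+2\nu^2>0$, and it increases from there on. Its larger root is therefore below the value in Eq. (8). Equation (6) holds with $\gamma$ equal to that root, which proves Result 2.

### D. Discussion

The bound in Eq. (8) depends on neither the sensor dimensions nor the number of parameters. For $r=K\ge3$ it is at most $K+5$. Thus $\lceil\log_2K\rceil$ ancilla qubits per sensor bring any network within an additive constant of Result 1.

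## VI. Networked atomic sensing

We now consider the atomic model of Ref. [1]. Sensor $k$ holds $n_k$ spin-½ atoms, where $n_k$ may be indefinite, and it evolves under $\exp(-\mathrm i\,\phi_{[k]}\cdot J_k)$. At any operating point the generators are real combinations of the components of the collective spin $J_k$. Matrix inequalities survive a linear change of parameters, so we take these components as the generators.

**Result 3.** *Let $n_*$ be the minimum of $\langle n_k^2\rangle/\langle n_k\rangle$ over the occupied sensors, so that $n_*\ge1$. Without ancillas, the gain is at most*

$$K+\frac4{n_*}\le K+4 .$$

*It suffices for each sensor to use a GHZ state of its own atoms along one of three orthogonal axes, chosen at random. For every even $K$ the gain $K+4$ is attained.*

### A. An inequality for qubits

Consider $N$ qubits with Pauli vectors $\sigma_j$. Let $A_j$ be real matrices with three columns, a common number of rows, and operator norms $\|A_j\|\le t_j$. We will show that

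$$\sum_a\Big(\sum_j(A_j\sigma_j)^a\Big)^2\le\Big(\sum_jt_j\Big)^2+4\sum_jt_j^2 .\tag{12}$$

The case $A_j=\pm1$ follows from the addition of angular momenta and underlies the bounds of Refs. [9,15]. Arbitrary estimation problems require arbitrary $A_j$.

For each $j$, append three new rows, equal to $(t_j^2-A_j^TA_j)^{1/2}$ in $A_j$ and to zero in the other matrices. This only adds positive terms on the left. We may therefore assume that $A_j=t_jO_j$ with $O_j^TO_j=1$.

Fix a state and let $c_{jl}=\sum_a\langle(O_j\sigma_j)^a(O_l\sigma_l)^a\rangle$, so that $c_{jj}=3$. Let $x$ be the maximum of $t^Tct-4\sum_jt_j^2$ over $t_j\ge0$ with $\sum_jt_j=1$. We must show that $x\le1$.

Take a maximizer, discard the qubits with $t_j=0$, and put $q=\sum_jt_j^2$. The Lagrange conditions are $(ct)_j=x+4t_j$. Define

$$Y_j^a=\sum_{l\ne j}t_l(O_l\sigma_l)^a,\qquad B_j=O_j^TY_j .$$

The Lagrange conditions give

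$$\langle\sigma_j\cdot B_j\rangle=x+t_j,\qquad \sum_a\langle(Y_j^a)^2\rangle=x+4q-2xt_j-5t_j^2 .\tag{13}$$

Next define the Hermitian operators

$$Z_j^{ab}=\frac1{\sqrt2}\sum_{\alpha,\beta,\gamma}\epsilon_{\alpha\beta\gamma}\,O_j^{a\alpha}O_j^{b\beta}\sigma_j^\gamma ,$$

and let $d_{jl}=\sum_{a,b}\langle Z_j^{ab}Z_l^{ab}\rangle$. The matrix $d$ is positive semi-definite, with $d_{jj}=3$. The Pauli algebra gives

$$\begin{aligned}(\sigma_j\cdot B_j)^2&=B_j\cdot B_j+\frac{\mathrm i}2\sum_{\alpha,\beta,\gamma}\epsilon_{\alpha\beta\gamma}\,\sigma_j^\gamma\,[B_j^\alpha,B_j^\beta]\\&=B_j\cdot B_j-2\sum_{l\ne j}t_l^2\sum_{a,b}Z_j^{ab}Z_l^{ab}.\end{aligned}$$

Since $O_jO_j^T\le1$, we have $B_j\cdot B_j\le\sum_a(Y_j^a)^2$. Inserting Eq. (13) into $\langle\sigma_j\cdot B_j\rangle^2\le\langle(\sigma_j\cdot B_j)^2\rangle$ yields

$$x^2-x+4xt_j-4q\le-2\sum_ld_{jl}\,t_l^2 ,$$

where the sum now includes $l=j$.

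Multiply by $t_j^2$ and sum over $j$. The right side becomes non-positive because $d\ge0$, so

$$(x^2-x)\,q+4x\sum_jt_j^3-4q^2\le0 .$$

By Cauchy–Schwarz, $\sum_jt_j^3\ge q^2$. The left side would therefore be positive if $x>1$. This proves Eq. (12).

### B. The upper bound

Return to the matrix $P$ of Section III B. Let $A_k$ have rows $y_k^a$, and put $t_k^2=\|A_k\|^2=\lambda_{\max}(P_{[kk]})$. Bounding variances by second moments gives

$$\mathrm{Tr}\,P\mathcal F\le\sum_a\Big\langle\Big(\sum_k(2A_kJ_k)^a\Big)^2\Big\rangle .$$

The operator on the right conserves every $n_k$. In each atom-number sector, Eq. (12) bounds it by

$$\Big(\sum_kn_kt_k\Big)^2+4\sum_kn_kt_k^2\le\sum_k(Kn_k^2+4n_k)\,t_k^2 .$$

Now $t_k^2$ is the maximum of $\mathrm{Tr}\,P_{[kk]}\Xi_k$ over real $3\times3$ matrices $\Xi_k\ge0$ of unit trace. The minimax theorem therefore provides such matrices with

$$\mathcal F\le\bigoplus_k\big(K\langle n_k^2\rangle+4\langle n_k\rangle\big)\,\Xi_k .\tag{14}$$

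For an $n$-atom GHZ state $\psi$ along the unit vector $\xi$, take $e_1=(2/n)(\xi\cdot J)\psi$ in Eq. (2). Then $\mathrm{Re}\langle e_1|J\psi\rangle=n\xi/2$, so $F\ge n^2\xi\xi^T$.

Let sensor $k$ draw $n$ from the distribution of $n_k$ in $\Psi$. Let it independently draw $\xi$ from the eigenvectors of $\Xi_k$, with the eigenvalues as probabilities. It obtains $F_k\ge\langle n_k^2\rangle\Xi_k$, and Eq. (14) gives the bound in Result 3.

### C. Attaining the bound

Let $K$ be even, with one atom per sensor. Split the sensors into halves $A$ and $B$, with signs $s_k=+1$ and $s_k=-1$ respectively. The task is to estimate the three components of $\sum_ks_k\phi_{[k]}$ at $\phi=0$, with unit weights.

We use the singlet of Ref. [9]. Each half is permutation symmetric, with spin $K/4$, and the total spin is zero. The reduced state of $A$ is maximally mixed on its symmetric subspace. Hence the three vectors $J_A^\alpha\Psi$ are orthogonal to $\Psi$ and to each other, with squared norm $K(K+4)/48$.

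Normalize these vectors to $e_\alpha$. Permutation symmetry and $J_B\Psi=-J_A\Psi$ give

$$\langle e_\alpha|J_k^\beta\Psi\rangle=\frac{2s_k}K\sqrt{\frac{K(K+4)}{48}}\;\delta_{\alpha\beta}.$$

By Eq. (2), some measurement has $F\ge\frac{K+4}{3K}\,ss^T\otimes1_3$. It achieves $E\le9K/(K+4)$.

Appendix C shows that every ancilla-free local strategy has $F\le\bigoplus_kF_k$ with $\mathrm{Tr}F_k\le1$. Such a strategy has $E\ge\sum_k\mathrm{Tr}F_k^{-1}\ge9K$. The ratio is $K+4$, which completes the proof of Result 3.

### D. Discussion

For odd $K\ge3$, leaving one sensor idle gives a gain of $K+3$.

A similar example tests Result 2. Keep only the two transverse field components and estimate their sums over an even number of sensors. The symmetric Dicke state with $J^z=0$, and $e_\alpha\propto J^\alpha\Psi$, give $F\ge\frac{K+2}{2K}\,\mathbf 1\mathbf 1^T\otimes1_2$, where $\mathbf 1$ is the all-ones vector. Thus $E\le4K/(K+2)$, whereas ancilla-free local strategies have $E\ge4K$. These sensors satisfy both (a) and (b) with $r=1$, so the worst gain in either class lies between $K+2$ and $K+4$.

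## VII. Conclusions

We have bounded the gain from entanglement in unitary sensing networks for all generators and all sets of linear functions. Ancillas whose dimension equals the number of local parameters restore the limit $K$ known for commuting generators. Without ancillas, the limit for atomic vector-field networks is exactly $K+4$ when $K$ is even. This determines the worst-case value of entanglement for functions of multi-dimensional fields, a setting left open in Ref. [1].

We have not determined the worst gain for completely general ancilla-free sensors. For even $K$ it lies between $K+4$ and $2K+5$, and we conjecture that $K+4$ is correct. Our results concern noiseless encodings and local estimation, so they do not address noise or small samples.

## Appendix A: Measurements on pure states

We absorb $U$ at the operating point into the measurement.

To obtain Eq. (2), choose a real orthogonal matrix $R$ with all $R_{\omega0}\ne0$. Measure in the basis $b_\omega=R_{\omega0}\psi-\mathrm i\sum_nR_{\omega n}e_n$. The outcome probabilities satisfy

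$$p_\omega=R_{\omega0}^2,\qquad \partial_\alpha p_\omega=2R_{\omega0}\sum_nR_{\omega n}\,\mathrm{Re}\langle e_n|G_\alpha\psi\rangle .$$

Orthogonality of $R$ gives Eq. (2).

For Eq. (4), let $T=\sum_av^a(v^a)^T$, and let $\{f_n\}$ be any orthonormal family, possibly in a larger space. Using $(\mathrm{Re}\,z)^2=\frac12(|z|^2+\mathrm{Re}\,z^2)$,

$$\sum_{n,a}\big(\mathrm{Re}\langle f_n|v^a\rangle\big)^2\le\frac12\|v\|^2+\frac12\,\mathrm{Re}\sum_nf_n^\dagger T\overline{f_n}\le\ell(v).\tag{A1}$$

Takagi's factorization gives $T=\sum_ns_ne_ne_n^T$ with $s_n\ge0$ and $\{e_n\}$ an orthonormal basis of $\psi^\perp$. Both inequalities are equalities for this basis.

For Eq. (5), let $H=\mathrm i\,\mathrm{Im}\,Q(u)$. This matrix is Hermitian, and $|H|$ is real. In an additional orthogonal space, choose vectors $w^a$ with Gram matrix $|H|-H\ge0$.

The vectors $\hat u^a=u^a\oplus w^a$ have a real Gram matrix, with trace $\|u\|^2+\|\mathrm{Im}\,Q(u)\|_1$. They are therefore real combinations of some orthonormal family $\{f_n\}$. Since $\langle\hat u^a|v^a\rangle=\langle u^a|v^a\rangle$, Cauchy–Schwarz and Eq. (A1) give Eq. (5).

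## Appendix B: Decompositions of a state

We first recall a standard rank argument [16]. Consider the compact convex set of states with $q$ prescribed real expectation values. If a member has rank $r$ with $r^2>q+1$, some non-zero Hermitian operator on its support has zero trace and leaves all $q$ values unchanged. That member is then not extreme.

Every member is therefore a finite mixture of members with $r^2\le q+1$. Taking $q=p^2+p$ gives $r\le p$, as used in Section IV. Taking $q=p$ gives $r\le\lfloor\sqrt{p+1}\rfloor$ and $\delta_k=0$, as used in Section V. Decompositions that preserve variances are studied in Refs. [17,18].

For general $r$, write $\rho=\sum_n\lambda_n|n\rangle\langle n|$ and draw a pure state as follows:

- With probability $1/3$, draw $|n\rangle$ with probability $\lambda_n$.
- With probability $2/3$, draw $\sum_nz_n\sqrt{\lambda_n}\,|n\rangle$, with the $z_n$ independent and uniform on $\{\pm1,\pm\mathrm i\}$.

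Both ensembles average to $\rho$. Let $X$ be Hermitian with $\mathrm{Tr}\,\rho X=0$. The mean square of its expectation value in the drawn state is

$$\frac13\sum_n\lambda_nX_{nn}^2+\frac23\sum_{m\ne n}\lambda_m\lambda_n|X_{mn}|^2\le\frac13\,\mathrm{Tr}\,\rho X^2 ,$$

because $\lambda_m\lambda_n\le(\lambda_m+\lambda_n)/4$.

Let $\sigma$ be the average of the projectors from $r$ independent draws. It has rank at most $r$, and averaging divides the mean square by $r$. Summing over the list gives $\delta_k\le V_k/(3r)$.

## Appendix C: Local strategies for single qubits

This is the argument of Gill and Massar [11], applied with independent parameters at each qubit.

Revealing the preparation label, or refining the measurement, can only increase $F$. It therefore suffices to treat a pure product probe with Bloch vectors $n_k$, and effects $w_\omega\bigotimes_k\frac12(1+u_{\omega k}\cdot\sigma_k)$ with unit vectors $u_{\omega k}$. Then

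$$p_\omega=w_\omega\prod_kq_{\omega k},\qquad q_{\omega k}=\tfrac12(1+u_{\omega k}\cdot n_k),$$

and under rotations $|\nabla_kq_{\omega k}|^2=q_{\omega k}(1-q_{\omega k})$.

For $j\ne k$, outcome $\omega$ contributes $\partial_{j\alpha}\partial_{k\beta}p_\omega$ to the corresponding element of $F$. This derivative vanishes when $p_\omega=0$, and its sum over all outcomes is zero. Hence $F$ is block diagonal. Finally,

$$\mathrm{Tr}F_k\le\sum_\omega w_\omega(1-q_{\omega k})\prod_{j\ne k}q_{\omega j}=1,$$

since the sum is the total probability for the probe with $n_k$ reversed.
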